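\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}

\title{The Gaussian heuristic for the integer kernel of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times m$ matrix whose entries are independent random signs, uniform integers in a symmetric interval, or discrete Gaussians, and let $\Lambda=\{v\in\Z^m:Av=0\}$. Suppose that $k=m-n\ge n^{9/10}$, and that $m$ and the scale of the entries are at most $\exp(n^{c})$. We show that, with high probability, every successive minimum of $\Lambda$ and its covering radius equal
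\[
(1+o(1))\sqrt{\frac{k}{2\pi e}}\,(\det\Lambda)^{1/k},
\]
provided $(\det\Lambda)^{1/k}/\sqrt{\log m}\to\infty$. Without this last condition we show, for a wide range of $\eps$, that the smoothing parameter satisfies
\[
\eta_\eps(\Lambda)=(1+o(1))\max\Big\{(\det\Lambda)^{1/k},\ \sqrt{\log(2m/\eps)/\pi}\Big\}.
\]
The earlier bounds \cite{AGHS,AR,KNSW} lose a power of $n$ and require $m$ to be at least of order $n\log n$. The main new ingredient is an estimate, with the correct leading constant, for the contribution of arithmetically structured frequencies to the theta function of $\Lambda$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $A$ be an $n\times m$ integer matrix of rank $n$. The solutions
\[
\Lambda=\{v\in\Z^m:Av=0\}
\]
form a lattice of rank $k=m-n$, called the integer kernel or orthogonal lattice of $A$. We write $\lambda_1\le\dots\le\lambda_k$ for its Euclidean successive minima and $\mu$ for its covering radius. The classical bound on the smallest solution is Siegel's lemma. In the form of Bombieri and Vaaler \cite{BV}, it provides a non-zero $v\in\Lambda$ with
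\begin{equation}\label{eq:BV}
\|v\|_\infty\le(\det\Lambda)^{1/k}.
\end{equation}
For a typical $A$ much more is expected. The \emph{Gaussian heuristic} predicts that
\begin{equation}\label{eq:GH}
\lambda_1\sim\lambda_k\sim\mu\sim\sqrt{\frac{k}{2\pi e}}\,(\det\Lambda)^{1/k},
\end{equation}
the right side being asymptotic to the radius of a ball of volume $\det\Lambda$. The prediction is modelled on Haar-random lattices \cite{Rogers56,Sodergren}. Assumptions of this type are routinely made about orthogonal lattices in cryptanalysis, following Nguyen and Stern \cite{NS}. When $n$ and $m$ are fixed and the entries grow, the typical kernel is well understood through work of Schmidt \cite{Schmidt} and of Baker and Masser \cite{BM}. Those results do not reach large matrices with small entries.

In high dimension the problem has been studied through the smoothing parameter of Micciancio and Regev \cite{MR},
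\[
\eta_\eps(\Lambda)=\min\Big\{s>0:\sum_{w\in\Lambda^*\setminus\{0\}}e^{-\pi s^2|w|^2}\le\eps\Big\}.
\]
Agrawal, Gentry, Halevi and Sahai \cite{AGHS} showed that this quantity controls a leftover hash lemma over the integers. If $v$ is a discrete Gaussian on $\Z^m$ of width $s>\eta_\eps(\Lambda)$ and $\eps<1/3$, then $Av$ is within statistical distance $2\eps$ of a discrete Gaussian on $A\Z^m$. For discrete Gaussian entries of width $\sigma$ they bounded $\eta_\eps(\Lambda)$ by $\tilde O(mn\log(1/\eps))$. Aggarwal and Regev \cite{AR} obtained $\tilde O(n\sigma\sqrt{\log(1/\eps)})$. For $\sigma$ at least a power of $n$, Kirshanova, Nguyen, Stehl\'e and Wallet \cite{KNSW} then proved
\begin{equation}\label{eq:KNSW}
\eta_\eps(\Lambda)=O\Big(\sqrt{(n+\log m)\log(m/\eps)}\Big),\qquad \lambda_k=O(n\log\sigma).
\end{equation}
All three papers take $m$ to be at least of order $n\log(\sigma n)$. A recent extension to modules over number fields is given in \cite{AFLLW}.

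We determine these quantities asymptotically. Write $\ee(t)=e^{2\pi it}$, let $\|t\|$ be the distance from $t\in\R$ to $\Z$, and fix $\kappa\in(0,1)$.

\begin{definition}
Let $\sigma\ge1$. A random variable $\xi$ is \emph{$\sigma$-regular} if it is supported on $\Z$ or on $\Z+\frac12$, and
\[
\E\xi=0,\qquad \E e^{\xi^2/\sigma^2}\le2,\qquad |\E\,\ee(\theta\xi)|\le\exp\big(-\kappa\min\{1,\sigma^2\|\theta\|^2\}\big)\quad(\theta\in\R).
\]
\end{definition}

With an absolute $\kappa$, this covers the uniform distribution on $\{-K,\dots,K\}$ for every integer $K\ge1$ (take $\sigma=2K$) and the discrete Gaussian of any width $\sigma\ge1$. It also covers the uniform distribution on $\{\pm\frac12\}$, which gives the kernel of a random sign matrix. Throughout, $A$ has i.i.d.\ $\sigma$-regular entries and $n\to\infty$. The entry distribution, $\sigma$ and $m$ may vary with $n$, subject to
\begin{equation}\label{eq:standing}
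k=m-n\ge n^{9/10},\qquad \log(\sigma m)\le n^{1/100}.
\end{equation}
We will see that $(\det\Lambda)^{1/k}$ lies between $(c\sigma\sqrt m)^{n/k}$ and $(C\sigma\sqrt m)^{n/k}$.

\begin{theorem}\label{thm:GH}
Assume \eqref{eq:standing} and
\begin{equation}\label{eq:range}
(\sigma\sqrt m)^{n/k}/\sqrt{\log m}\to\infty .
\end{equation}
For each $\delta>0$ there is $c=c(\kappa,\delta)>0$ such that, for large $n$ and with probability at least $1-e^{-c\min\{k,n\}}$, the numbers $\lambda_1,\dots,\lambda_k$ and $\mu$ are all within a factor $1+\delta$ of
\[
\sqrt{\frac{k}{2\pi e}}\,(\det\Lambda)^{1/k}.
\]
\end{theorem}

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:standing} and let $e^{-n}\le\eps\le1/2$. Suppose that $m/n\to\infty$ or that $\log(1/\eps)\le n^{o(1)}$. For each $\delta>0$ there is $c=c(\kappa,\delta)>0$ such that, for large $n$ and with probability at least $1-e^{-c\min\{k,n\}}$, the number $\eta_\eps(\Lambda)$ is within a factor $1+\delta$ of
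\[
\max\Big\{(\det\Lambda)^{1/k},\ \sqrt{\log(2m/\eps)/\pi}\Big\}.
\]
\end{theorem}

For bounded $\sigma$, condition \eqref{eq:range} holds for all $k\le n\log n/(2\log\log n)$. Some restriction of this kind is necessary. If $k/(n\log(\sigma n))\to\infty$, the pigeonhole principle gives a solution of length $O(\sqrt{n\log(\sigma n)})=o(\sqrt k)$, and \eqref{eq:GH} fails. For such wide matrices we have the following bound.

\begin{corollary}\label{cor:wide}
Assume \eqref{eq:standing} and $m\ge n\log(\sigma n)$. For large $n$, with probability at least $1-e^{-cn}$,
\[
c\sqrt{n/\log m}\le\lambda_1\le\lambda_k\le\sqrt{n\log(\sigma n)\log n}.
\]
\end{corollary}

\textbf{Relation to earlier bounds.} When $m\ge n\log(\sigma n)$, Theorem~\ref{thm:smooth} says that $\Lambda$ has asymptotically the same smoothing parameter as $\Z^m$. This removes the factor $\sqrt{n+\log m}$ from \eqref{eq:KNSW}, and hence from the width needed in the leftover hash lemma. Corollary~\ref{cor:wide} lowers the exponent of $n$ in the bound on $\lambda_k$ to the optimal value $1/2$. Both theorems also apply when $m=(1+o(1))n$. For example, for an $n\times2n$ sign matrix Theorem~\ref{thm:GH} gives the asymptotic length of the shortest solution, which is of order $n$. It also shows that \eqref{eq:BV} is typically sharp up to a constant when $k\ge cn$ and \eqref{eq:range} holds. We have not optimized the exponents in \eqref{eq:standing}, and we do not treat smaller $k$ or entries with non-zero mean.

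\textbf{Ideas of the proof.} As in Fourier-analytic work on designs and discrepancy \cite{KLP,HR}, we write the Gaussian mass of $\Lambda$ as an integral over an $n$-dimensional torus. A frequency $y$ is \emph{structured} if some moderate multiple of $y$ is close to zero. The other frequencies contribute $O(1)$ in expectation. The difficulty is that the main term comes from a set of volume only $n^{-n/2}$ or less, so an exponentially small bound on the volume of the structured set does not suffice.

We therefore study the set $B(y)$ of integers $x$ for which $xy$ is close to zero. Taking sumsets of such level sets goes back to Hal\'asz \cite{Halasz}. If the sumsets of $B(y)$ grow quadratically, we confine $y$ to one of a few very small product sets, in the spirit of the container arguments of \cite{CMMM}. Otherwise $B(y)$ is essentially a progression, and all but a few coordinates of $y$ are near fractions with a common denominator. For a typical $A$, the exceptional coordinates and the denominators larger than one can both be excluded. What remains is a Gaussian integral that we compute exactly. This proves Theorem~\ref{thm:smooth}.

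For Theorem~\ref{thm:GH} we set aside $o(k)$ columns. The same Fourier estimate shows that they select well-spread cosets of the kernel of the other columns. A first moment bound then controls $\lambda_1$, and the doubling argument of Rogers \cite{Rogers59} controls $\mu$. The bound on $\lambda_k$ is a geometric consequence of these two.

Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:typical} collects the typical properties of $A$, and Section~\ref{sec:multiples} contains the two additive lemmas. The Fourier estimate is proved in Section~\ref{sec:fourier}. We deduce Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}, and Theorem~\ref{thm:GH} and Corollary~\ref{cor:wide} in Sections~\ref{sec:short} and~\ref{sec:cover}.

\section{Preliminaries}\label{sec:pre}
The letters $c,C$ denote positive constants that depend only on $\kappa$ and may change from line to line. We always take $n$ large. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $e^{-c'\min\{k,n\}}$, where $c'>0$ may also depend on fixed parameters such as $\delta$ and $\gamma$. A union bound over $e^{o(\min\{k,n\})}$ such events with a common $c'$ is therefore harmless. In the proofs we only assume $k\ge(1-o(1))n^{9/10}$, so that we are free to delete $o(k)$ columns.

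We write $|\cdot|$ for the Euclidean norm, cardinality or measure. The $j$th column of $A$ is $A_j$, and $A_J$ consists of the columns indexed by $J$. Put $\rho_s(x)=e^{-\pi|x|^2/s^2}$ and $\rho_s(X)=\sum_{x\in X}\rho_s(x)$. When $A$ has rank $n$, let $E$ be its real kernel and let $P$ be the orthogonal projection onto $E$. Set
\[
A^+=A^\top(AA^\top)^{-1},\qquad D=\sqrt{\det AA^\top},\qquad\Delta=D^{1/k}.
\]

To treat both supports at once, let $M=\Z^n$ for integer entries and $M=\Z^n\cup(\Z+\frac12)^n$ for half-integer entries. The dual lattice $M^*$ is $\Z^n$ in the first case and $\{a\in\Z^n:\sum a_i\text{ even}\}$ in the second. Let $\iota=[M:\Z^n]\in\{1,2\}$. We give $\cT=\R^n/M^*$ Lebesgue measure, which has total mass $\iota$. For $a\in\Z^n$, the vector $A^\top a$ lies in the group $\cZ=\Z^m\cup(\Z+\frac12)^m$, and it lies in $\Z^m$ exactly when $a\in M^*$.

Since $\Lambda$ is primitive, $\Lambda^*=P\Z^m$, and $(I-P)\Z^m$ has covolume $1/\det\Lambda$. The matrix $A$ maps the latter lattice onto $A\Z^m$ and multiplies volumes by $D$. Hence
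\begin{equation}\label{eq:det}
\det\Lambda=\iota D/[M:A\Z^m].
\end{equation}
The image on $E/\Lambda$ of the Gaussian measure $s^{-k}\rho_s(x)\,dx$ has a density with respect to the uniform probability measure. By Poisson summation it is
\begin{equation}\label{eq:g}
g_s(x)=\frac{\det\Lambda}{s^k}\rho_s(x+\Lambda)=\sum_{w\in\Lambda^*}\rho_{1/s}(w)\,\ee(\langle w,x\rangle).
\end{equation}
Our main object is the following non-negative function on $\cT$:
\begin{equation}\label{eq:Phi}
\Phi_s(y)=\sum_{v\in\Z^m}\rho_s(v)\,\ee(\langle y,Av\rangle)=s^m\sum_{z\in\Z^m}\rho_{1/s}(A^\top y-z).
\end{equation}
Its integral is $\iota\rho_s(\Lambda)$, so \eqref{eq:det} and \eqref{eq:g} give
\begin{equation}\label{eq:identity}
[M:A\Z^m]\,\rho_{1/s}(\Lambda^*)=(\Delta/s)^k\int_{\cT}\Phi_s .
\end{equation}
Replacing $\rho_s(v)$ by $\rho_s(v-x_0)$ only adds phases to the last sum in \eqref{eq:Phi}. Thus
\begin{equation}\label{eq:shift}
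\Big|\sum_{v\in\Z^m}\rho_s(v-x_0)\,\ee(\langle y,Av\rangle)\Big|\le\Phi_s(y)\qquad(x_0\in\R^m).
\end{equation}

For $y\in\R^n$ define
\[
\varphi(y)=\E\,\ee(\langle y,A_1\rangle),\qquad N(y)=\Big(\sum_{i=1}^n\min\{1,\sigma^2\|y_i\|^2\}\Big)^{1/2}.
\]
The function $N$ is even, subadditive and $\Z^n$-periodic, and $|\varphi|\le e^{-\kappa N^2}$. We fix the parameters
\[
L=n^{1/9},\quad H=e^L,\quad \alpha=n^{1/16},\quad \ell=\lfloor n^{1/3}\rfloor,\quad\beta=n^{2/5},\quad q=\lceil400\beta^2\rceil .
\]
They satisfy $\log(\sigma m)=o(L)$, $L=o(\alpha^2)$, $7\ell\alpha\le\beta$ and $qL=o(n)$.

\begin{definition}
Let $B(y)=\{x\in\Z:|x|\le H,\ N(xy)\le\alpha\}$. The set of \emph{structured} frequencies is $\cS=\{y\in\cT:B(y)\ne\{0\}\}$.
\end{definition}

We quote three results. The first two apply to our entries after rescaling, because letting $\theta\to0$ in the definition of regularity gives $\E\xi^2\ge\kappa\sigma^2/(2\pi^2)$.

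\begin{lemma}[Theorem 1.1 in \cite{RV}, Theorem 4.4.5 in \cite{HDP}]\label{lem:quoted}
Let $G$ be an $i\times j$ matrix with i.i.d.\ subgaussian entries of mean zero and variance one. For all $u>0$,
\[
\Pr\big(\|G\|>C(\sqrt i+\sqrt j+u)\big)\le2e^{-u^2}.
\]
If $i\le j$, the smallest singular value satisfies
\[
\Pr\big(s_{\min}(G)\le u(\sqrt j-\sqrt{i-1})\big)\le(Cu)^{j-i+1}+e^{-cj}.
\]
The constants depend only on the subgaussian norm.
\end{lemma}

\begin{lemma}[Gaussian concentration \cite{Maurey}]\label{lem:conc}
Let $X,Y\subset\R^k$ be Borel sets at distance at least $d$. The product of their measures under $s^{-k}\rho_s(x)\,dx$ is at most $\exp(-\pi d^2/(2s^2))$.
\end{lemma}

\section{Singular values, sparse vectors and congruences}\label{sec:typical}
Let $r=\lfloor c_1k^2/m\rfloor$, where $c_1=c_1(\kappa)$ is small. Then $\binom mr\le\exp(Cc_1\log(1/c_1)k)$. In particular we may assume that $2\le r\le k/4$ and $\binom mr\le2^{k/4}$.

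\begin{lemma}\label{lem:sv}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] $\|A_J\|\le C\sigma\big(\sqrt n+\sqrt{|J|\log(em/|J|)}\big)$ for every non-empty $J$. In particular $\|A\|\le C\sigma\sqrt m$.
\item[(b)] $s_{\min}(A_{J^c})\ge c\sigma k/\sqrt m$ whenever $|J|\le r$.
\item[(c)] $(c\sigma\sqrt m)^n\le D\le D_+$, where $D_+:=(C\sigma\sqrt m)^n$.
\item[(d)] Any $\lfloor cn/\log m\rfloor$ columns of $A$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use Lemma~\ref{lem:quoted} with $u^2=n+2|J|\log(em/|J|)$ and sum over $J$. For (b) it suffices to consider $|J|=r$. Taking $u$ to be a small constant, each $J$ fails with probability at most $2e^{-ck}$, and the union bound succeeds if $c_1$ is small.

The upper bound in (c) follows from (a). The distance from the $i$th row to the span of the previous rows is at least the smallest singular value of the first $i$ rows. W.h.p.\ this is at least $c\sigma(m-i+1)/\sqrt m$ for every $i$. The product of these distances is $D$, and $\prod_{i\le n}\frac{m-i+1}m\ge n!/n^n\ge e^{-n}$.

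Every atom of $\xi$ has mass at most $\int_0^1|\E\,\ee(\theta\xi)|\,d\theta\le1-c$. A vector in a fixed subspace of dimension at most $j$ is determined by $j$ suitable coordinates, so a column lies in that subspace with probability at most $(1-c)^{n-j}$. Thus some $j$ columns are dependent with probability at most $jm^j(1-c)^{n-j}$, which gives (d).
\end{proof}

By (c) and \eqref{eq:standing},
\begin{equation}\label{eq:Delta}
\Delta\ge n^{0.49n/k},\qquad\log\Delta\le k^{-1}\log D_+=O(n^{0.11})=o(L).
\end{equation}

\begin{lemma}\label{lem:proj}
There is a deterministic $\vartheta\in[ck/m,1]$, tending to $1$ if $m/n\to\infty$, with the following property. W.h.p., $|Pb|\ge\vartheta|b|$ for every $b\in\R^m$ with at most $\min\{r,2m/\sqrt{\log m}\}$ non-zero coordinates.
\end{lemma}
\begin{proof}
Let $J$ be the support of $b$ and write $Pb=b-A^\top y$. Restricting to $J^c$ and using Lemma~\ref{lem:sv}(b) gives $|y|\le C\sqrt m\,|Pb|/(\sigma k)$. Restricting to $J$ gives $|b|\le|Pb|+\|A_J\||y|$. By Lemma~\ref{lem:sv}(a), $\|A_J\|$ is always $O(\sigma\sqrt m)$, and it is $o(\sigma\sqrt m)$ if $m/n\to\infty$.
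\end{proof}

\begin{lemma}\label{lem:sparse}
Let $p\le n$ satisfy $p\log(\sigma n)=o(m)$. W.h.p., every $y\in[-\frac12,\frac12]^n$ with at most $p$ non-zero coordinates satisfies
\[
\dist(A^\top y,\cZ)\ge c\sqrt m\,\min\{1,\sigma|y|\}.
\]
\end{lemma}
\begin{proof}
First fix $y$ with $\sigma|y|\ge1/4$, so that $N(y)\ge1/4$. For $\omega\in\{0,\frac12\}$,
\[
2\pi^2\,\E\|\langle y,A_j\rangle-\omega\|^2\ge1-|\varphi(y)|\ge c.
\]
By Hoeffding's inequality, $\dist(A^\top y,\cZ)\ge c\sqrt m$ with probability at least $1-e^{-cm}$. For a small constant $c_2$, the set of all such sparse $y$ has a $(c_2/\sigma)$-net of size at most $(C\sigma n^2)^p=e^{o(m)}$. A union bound and Lemma~\ref{lem:sv}(a) prove the claim for all of them.

If $0<\sigma|y|<1/4$, choose a positive integer $x$ with $\sigma|xy|\in[\frac14,\frac12]$. As $\cZ$ is a group,
\[
x\dist(A^\top y,\cZ)\ge\dist(A^\top(xy),\cZ)\ge c\sqrt m .
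\]
Since $1/x\ge2\sigma|y|$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:cong}
W.h.p.\ there is no pair consisting of an integer $h\in[2,H]$ and a vector $a\in M^*$ such that $N(xa/h)\ge\alpha/2$ for $x=1,\dots,h-1$ and all but at most $r$ coordinates of $A^\top a$ are divisible by $h$.
\end{lemma}
\begin{proof}
Both conditions depend only on $a$ modulo $hM^*$, which leaves $h^n$ classes. Under the first condition,
\[
\Pr(\langle a,A_j\rangle\in h\Z)=\frac1h\sum_{x=0}^{h-1}\varphi(xa/h)\le\frac{1+He^{-\kappa\alpha^2/4}}h\le\frac{1+1/m}h .
\]
The failure probability is therefore at most $e\binom mr\sum_{h\ge2}h^{n-m+r}\le C2^{-k/2}$.
\end{proof}

\section{Frequencies with many small multiples}\label{sec:multiples}
We write $jB$ for the $j$-fold sumset of $B$. The first lemma is a weak form of known growth estimates for sumsets (see Lev \cite{Lev}), and has a short direct proof.

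\begin{lemma}\label{lem:sumset}
Let $B\ne\{0\}$ be a finite symmetric set of integers containing $0$, and let $h=\gcd B$ and $X=\max B$. At least one of the following holds:
\begin{enumerate}
\item[(i)] every multiple of $h$ in $[-X,X]$ belongs to $(6\ell+1)B$;
\item[(ii)] $4\ell B$ contains at least $\ell^2|B|/3$ positive integers.
\end{enumerate}
\end{lemma}
\begin{proof}
The image $\bar B$ of $B$ generates the group $h\Z/X\Z$, and $|\bar B|\ge(|B|-1)/2\ge|B|/3$. Suppose that $3\ell\bar B$ is the whole group. Then every multiple of $h$ in $[-X,X]$ has the form $x+jX$ with $x\in3\ell B$, and necessarily $|j|\le3\ell+1$. This gives (i).

Otherwise, the Cayley graph generated by $\bar B$ has vertices at distances $0,3,\dots,3\ell-3$ from zero. The translates of $\bar B$ by these vertices are disjoint subsets of $3\ell\bar B$, so $|3\ell\bar B|\ge\ell|\bar B|$. Represent each class of $3\ell\bar B$ by some $x\in3\ell B$. The numbers $x+jX$ with $|j|\le\ell$ are then distinct elements of $4\ell B$. There are at least $(2\ell+1)\ell|\bar B|$ of them, and (ii) follows by symmetry.
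\end{proof}

\begin{lemma}\label{lem:volume}
Let $Q\ge1$. The set of $y\in\R^n/\Z^n$ such that $N(xy)\le\beta$ for at least $Q$ integers $x\in[1,H^2]$ has measure at most
\[
\Big(\frac{CL\log(2\sigma)}{\sigma Q}\Big)^n .
\]
\end{lemma}
\begin{proof}
Fix such a $y$. Let $W\subset[1,H^3]$ consist of the products $px$, where $x$ is one of these integers and $p\le2\sigma$ is prime. There are at least $c\sigma/\log(2\sigma)$ such primes, and an integer below $H^3$ has $O(L)$ prime factors. Hence
\[
|W|\ge Q':=\frac{c\sigma Q}{L\log(2\sigma)} .
\]
We may assume $8\le Q'\le H^3$, as otherwise there is nothing to prove. Since $\|p\theta\|\le2\min\{1,\sigma\|\theta\|\}$, every $w\in W$ satisfies $\sum_i\|wy_i\|^2\le4\beta^2$. Put
\[
f(\theta)=\frac1{|W|}\sum_{w\in W}\cos(2\pi w\theta).
\]
Then $\sum_i(1-f(y_i))\le8\pi^2\beta^2$, so $f(y_i)\ge3/4$ for all but at most $q$ indices $i$.

Sample $d=\lceil CL\rceil$ elements of $W$ independently, and let $\tilde f$ be the average of the corresponding cosines. Both $f$ and $\tilde f$ are $2\pi H^3$-Lipschitz. Hoeffding's inequality on a grid of $O(H^3)$ points shows that some sample has $\|f-\tilde f\|_\infty\le1/4$. The set $\Theta=\{\theta\in\R/\Z:\tilde f(\theta)\ge1/2\}$ then contains at least $n-q$ of the coordinates of $y$. Also $f\ge1/4$ on $\Theta$, so
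\[
|\Theta|\le16\int_0^1f^2=8/|W|\le8/Q'.
\]
As $y$ varies there are at most $H^{3d}\le2^n$ possible sets $\Theta$, and at most $2^n$ choices of the exceptional indices. The required measure is thus at most $4^n(8/Q')^{n-q}\le(64/Q')^n$, since $H^{3q}\le2^n$.
\end{proof}

\section{The Fourier estimate}\label{sec:fourier}
Call $s$ \emph{admissible} if it is an integer power of $1+1/n$ and
\[
\max\big\{\sqrt{(\log m)/\pi},\ n^{0.45n/k}\big\}\le s\le\sqrt H .
\]
There are $O(nL)$ admissible values. Uniformly over them, $s^{k/m}\to\infty$: use the first lower bound if $k\ge n$ and the second if $k<n$. Consequently
\begin{equation}\label{eq:adm}
C^m=s^{o(k)},\qquad m/k=o(\log s),\qquad m/s\le\min\{r,2m/\sqrt{\log m}\},\qquad\vartheta s\ge\sqrt s .
\end{equation}

\begin{proposition}\label{prop:main}
Fix $\gamma>0$. W.h.p., for every admissible $s$,
\[
\int_{\cT\setminus\cS}\Phi_s\le e^{\gamma k}\qquad\text{and}\qquad
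\int_{\cS}\Phi_s\le(s/\Delta)^k\Big(\exp\big(3me^{-\pi\vartheta^2s^2}\big)+e^{-2n}\Big).
\]
\end{proposition}
\begin{proof}
By independence of the columns, $\E\Phi_s(y)=\big(\sum_{x\in\Z}\rho_s(x)\varphi(xy)\big)^m$. The terms with $x\notin B(y)$ have total modulus at most $2He^{-\kappa\alpha^2}+e^{-H}\le1/m$, and the term $x=0$ equals one. Therefore
\begin{equation}\label{eq:G}
\E\Phi_s(y)\le e\,G(y)^m,\qquad G(y):=\sum_{x\in B(y)}\rho_s(x)e^{-\kappa N(xy)^2}.
\end{equation}
Outside $\cS$ we have $G=1$, and Markov's inequality gives the first assertion.

For the second, call a quantity \emph{negligible} if it is at most $e^{-4n}s^k/D_+$. If $\int G^m$ over a deterministic set is negligible, then w.h.p.\ $\int\Phi_s$ over that set is at most $e^{-3n}(s/\Delta)^k$. In Steps 1 and 2 we assume $m\le n^{1.02}$ and discard two such sets.

\emph{Step 1: quadratic growth.} Consider those $y\in\cS$ for which $B(y)$ satisfies Lemma~\ref{lem:sumset}(ii). By Poisson summation and admissibility, $G(y)\le\rho_s(\Z)\le s(1+3/m)$. Also $G(y)\le|B(y)|$. So if $Q\le|B(y)|<2Q$, then
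\[
G(y)^m\le Cs^k(2Q)^n .
\]
Every $x\in4\ell B(y)$ has $|x|\le H^2$ and $N(xy)\le\beta$. Apply Lemma~\ref{lem:volume} with $\ell^2Q/3$ in place of $Q$, and sum over the $O(L)$ dyadic values of $Q$. The integral of $G^m$ over these $y$ is at most
\[
s^k\Big(\frac{CL\log(2\sigma)}{\sigma\ell^2}\Big)^n\le s^k(\sigma n^{0.54})^{-n}.
\]
This is negligible, because $D_+\le(C\sigma n^{0.51})^n$.

\emph{Step 2: progressions.} For every other $y\in\cS$, alternative (i) holds. Let $h=\gcd B(y)$ and $g=\max B(y)/h$, and let $y'\in[-\frac12,\frac12)^n$ be congruent to $hy$ modulo $\Z^n$. Then $N(xy')\le\beta$ for all integers $|x|\le g$. Put
\[
I=\{i:|y_i'|>1/(2\sigma g)\},\qquad\tau=\sigma|y'_{I^c}|,\qquad u=\max\{\tau,h/s\},
\]
where $y'_{I^c}$ is the coordinate projection of $y'$.

We claim that $|I|\le q$. Let $i\in I$ and $\theta=|y_i'|$, and consider the average of $\min\{1,\sigma^2\|x\theta\|^2\}$ over $|x|\le g$. If $\theta\le1/(2g)$, each term is at least $x^2/(4g^2)$, so the average is at least $1/12$. If $\theta>1/(2g)$, then $|\sum_{|x|\le g}\ee(x\theta)|\le1/(2\theta)<g$. Using $1-\cos2\pi t\le2\pi^2\|t\|^2$, the average is then at least $1/(4\pi^2)$. Summing over $i$ gives $|I|\le4\pi^2\beta^2\le q$.

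The coordinates outside $I$ give $N(xy')\ge|x|\tau$ for $|x|\le g$. Hence $\tau\le\beta$ and
\begin{equation}\label{eq:Gu}
G(y)\le\sum_{x\in\Z}e^{-\kappa u^2x^2}\le1+C/u .
\end{equation}
Multiplication by $h$ preserves measure on $\R^n/\Z^n$. Summing over $h\le H$ and over the sets of size $q$ that could contain $I$, we obtain for $U\ge1/s$
\begin{equation}\label{eq:vol}
|\{y:\tau\le U\}|\le\iota H2^n\Big(\frac{CU}{\sigma\sqrt n}\Big)^{n-q}\le\Big(\frac{CU}{\sigma\sqrt n}\Big)^n\le\frac{C^mU^n}{D_+}.
\end{equation}
Here we used $(s\sigma\sqrt n)^q=e^{o(n)}$ and $(m/n)^n\le e^m$.

Let $\zeta=s^{-8/9}$. For $\zeta\le U\le2$, \eqref{eq:Gu} and \eqref{eq:vol} bound the integral of $G^m$ over $\{U/2<u\le U\}$ by
\[
C^mU^{-k}/D_+\le C^ms^{8k/9}/D_+ .
\]
They bound the integral over $\{u>1\}$ by $C^m\beta^n/D_+$, and $\beta^n=n^{0.4n}\le s^{8k/9}$. By \eqref{eq:adm} and a dyadic sum, the integral over $\{u>\zeta\}$ is negligible.

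\emph{Step 3: the remaining frequencies.} If $m\le n^{1.02}$, let $\cN$ be the set of $y$ from Step 2 with $u\le\zeta$. If $m>n^{1.02}$, let $\cN=\cT$, and take $h=1$, $I=\{1,\dots,n\}$, $\tau=0$ and $y'\in[-\frac12,\frac12)^n$ congruent to $y$ modulo $\Z^n$. In the latter case $D_+\le e^m$. So in both cases $|\cN|\le C^m/D_+$, and on $\cN$ we have
\[
h\le s^{1/9},\qquad\tau\le\zeta,\qquad|I|\log(\sigma n)=o(m).
\]
Fix a matrix $A$ satisfying the conclusions of Section~\ref{sec:typical}, with $p=q$ or $p=n$ in Lemma~\ref{lem:sparse} according to the case. We use the second sum in \eqref{eq:Phi}.

The terms with $|A^\top y-z|>\zeta\sqrt m$ add up to at most
\[
s^me^{-\pi s^2\zeta^2m/2}\,\rho_{\sqrt2/s}(\Z^m-A^\top y)\le(2s)^m\exp(-s^{2/9}m).
\]
Their integral over $\cN$ is at most $C^ms^n\exp(-s^{2/9}m)\,s^k/D_+$, which is negligible.

Now take $y\in\R^n$ representing a point of $\cN$, and $z\in\Z^m$ with $|A^\top y-z|\le\zeta\sqrt m$. Write $hy=a+y'$ with $a\in\Z^n$, and set $b=hz-A^\top a\in\cZ$. Then
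\[
|A^\top y'-b|\le s^{-7/9}\sqrt m,\qquad|A^\top y'_{I^c}|\le C\zeta\sqrt m .
\]
Lemma~\ref{lem:sparse}, applied to $y_I'$, gives $\sigma|y_I'|\le Cs^{-7/9}$. It follows that $\sigma|y'|\le Cs^{-7/9}$ and
\[
|b|^2\le Cms^{-14/9}\le m/s .
\]
Vectors in $(\Z+\frac12)^m$ have squared length at least $m/4$. So $b\in\Z^m$, and hence $a\in M^*$. By \eqref{eq:adm}, $b$ has at most $r$ non-zero coordinates.

Suppose that $h\ge2$. No $x\in\{1,\dots,h-1\}$ belongs to $B(y)$, so for these $x$
\[
N(xa/h)\ge N(xy)-\sigma|y'|\ge\alpha/2 .
\]
As $A^\top a\equiv-b\pmod h$, this contradicts Lemma~\ref{lem:cong}. Thus $h=1$, the points $y$ and $y'$ coincide in $\cT$, and $A^\top y-z=A^\top y'-b$. The integral over $\cN$ of all such terms is therefore at most
\[
\sum_{\substack{b\in\Z^m\\|b|^2\le m/s}}s^m\int_{\R^n}\rho_{1/s}(A^\top y'-b)\,dy'=\frac{s^k}D\sum_{\substack{b\in\Z^m\\|b|^2\le m/s}}\rho_{1/s}(Pb).
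\]
By Lemma~\ref{lem:proj} and \eqref{eq:adm}, the last sum is at most $\rho_{1/(\vartheta s)}(\Z)^m\le\exp(3me^{-\pi\vartheta^2s^2})$. Adding the discarded parts and taking a union bound over $s$ completes the proof.
\end{proof}

\section{Smoothing parameter}\label{sec:smooth}
By \eqref{eq:identity} and Proposition~\ref{prop:main}, w.h.p.\ every admissible $s$ satisfies
\begin{equation}\label{eq:dual}
[M:A\Z^m]\,\rho_{1/s}(\Lambda^*)\le\exp\big(3me^{-\pi\vartheta^2s^2}\big)+e^{-2n}+e^{\gamma k}(\Delta/s)^k .
\end{equation}
For the largest admissible $s$ the right side is $1+o(1)$, by \eqref{eq:Delta} and \eqref{eq:adm}. So w.h.p.
\begin{equation}\label{eq:onto}
A\Z^m=M,\qquad\det\Lambda=\iota D,\qquad(\det\Lambda)^{1/k}=(1+o(1))\Delta .
\end{equation}
(Surjectivity of random integer matrices is known for much smaller $k$; see Nguyen and Wood \cite{NW}.)

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
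Assume $\delta<1$ and let $s_0=\max\{\Delta,\sqrt{\log(2m/\eps)/\pi}\}$. By Lemma~\ref{lem:proj}, the $2m$ vectors $\pm Pe_j\in\Lambda^*$ are distinct and non-zero, and they have length at most one. Also \eqref{eq:g} gives $\rho_{1/s}(\Lambda^*)\ge\det\Lambda/s^k$. Thus for every $s>0$
\[
\rho_{1/s}(\Lambda^*\setminus\{0\})\ge\max\big\{2me^{-\pi s^2},\ (\Delta/s)^k-1\big\},
\]
and so $\eta_\eps(\Lambda)\ge(1-o(1))s_0$.

For the upper bound, let $s$ be the least power of $1+1/n$ exceeding $(1+\delta/2)s_0$. It is admissible by \eqref{eq:Delta}. With $\gamma=\frac12\log(1+\delta/2)$, the last two terms in \eqref{eq:dual} total at most $e^{-2n}+e^{-\gamma k}$. This is $o(\eps)$ under either hypothesis.

It remains to check that $me^{-\pi\vartheta^2s^2}=o(\eps)$. Passing to a subsequence, we may assume that $m/n$ tends to infinity or is bounded. In the first case $\vartheta\to1$, and the quantity is at most $m(\eps/2m)^{1+\delta/2}$. In the second case $\vartheta^2s^2\ge s\ge n^{0.45n/k}$ is at least a fixed power of $n$, while $\log(m/\eps)\le n^{o(1)}$. Hence $\eta_\eps(\Lambda)\le s$.
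\end{proof}

\section{Gaussian heuristic: the shortest vector}\label{sec:short}
From now on we assume \eqref{eq:range}, and we put
\[
R=\Delta\sqrt{k/(2\pi e)},\qquad t=\lceil k/L\rceil .
\]
Condition \eqref{eq:range} implies $k\le n^{1.01}$. With Lemma~\ref{lem:sv}(c) it also gives $\Delta/\sqrt{\log m}\to\infty$. Fix $c_0\in(0,1)$, and let $s\in[c_0\Delta,3\Delta]$ be a power of $1+1/n$. Then $s\ge\Delta^{0.95}$, so $s$ is admissible by \eqref{eq:Delta}. Moreover $\vartheta s/\sqrt{\log m}\to\infty$, since $\vartheta\ge c$ if $k\ge n$ and $\vartheta s\ge n^{1/5}$ if $k<n$. Proposition~\ref{prop:main} therefore gives, w.h.p.\ for all such $s$,
\begin{equation}\label{eq:simple}
\int_{\cS}\Phi_s\le2(s/\Delta)^k,\qquad\int_{\cT\setminus\cS}\Phi_s\le e^k .
\end{equation}

We will delete a set $J$ of $O(t)$ columns. Write $A'=A_{J^c}$, and use primes for all objects attached to $A'$. This matrix again satisfies our assumptions, including \eqref{eq:range}. There are $e^{O(t\log m)}=e^{o(\min\{k,n\})}$ choices of $J$, so w.h.p.\ the preceding results hold for all these submatrices at once. By Lemma~\ref{lem:sv} and \eqref{eq:adm},
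\begin{equation}\label{eq:transverse}
\|(A')^+A_J\|\le Cm/k=o(\Delta).
\end{equation}
With $F=(A')^+A_J$ we have $(D/D')^2=\det(I+F^\top F)$, so $1\le D/D'\le(Cm/k)^{|J|}$. Together with \eqref{eq:Delta}, this shows that
\begin{equation}\label{eq:stable}
\Delta'=(1+o(1))\Delta,\qquad R'=(1+o(1))R .
\end{equation}

\begin{lemma}\label{lem:mix}
Condition on a matrix $A'$, and let $s\ge c_0\Delta'$ be such that \eqref{eq:simple} holds for $A'$. Let $b$ be a linear combination of $t$ distinct columns of $A_J$, with fixed non-zero integer coefficients $u_j\in[-H,H]$. Then for every $x_0\in\R^{m'}$,
\[
\E\sum_{x\in\Z^{m'}:\,A'x=b}\rho_s(x-x_0)\le3(s/\Delta')^{k'}.
\]
\end{lemma}
\begin{proof}
Detect the condition $A'x=b$ by integrating $\iota^{-1}\ee(\langle y,A'x-b\rangle)$ over $\cT$. By \eqref{eq:shift}, the expectation is at most $\int_{\cT}\Phi_s'(y)\prod_j|\varphi(u_jy)|\,dy$. Outside $\cS$, every factor $|\varphi(u_jy)|$ is at most $e^{-\kappa\alpha^2}$. The integral is thus at most $2(s/\Delta')^{k'}+e^{k-\kappa\alpha^2t}$. Since $\alpha^2t/k\to\infty$, the last term is at most $c_0^{k'}$.
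\end{proof}

\begin{proposition}\label{prop:count}
Fix $\gamma\in(0,1/2)$. W.h.p., for every $\varrho\in(0,2R]$,
\[
|\{v\in\Lambda\setminus\{0\}:|v|\le\varrho\}|\le e^{\gamma k}(\varrho/R)^k .
\]
In particular $\lambda_1\ge e^{-\gamma}R$.
\end{proposition}
\begin{proof}
Let $U=mD_+^{1/k}$, so that $U\ge2R$ and $\log U=o(L)$. For $|J|=t$, let $Z_J(s)$ be the sum of $\rho_s(v_{J^c})$ over all $v\in\Lambda$ with $0<|v_j|\le U$ for every $j\in J$. There are at most $(2U)^t=e^{o(k)}$ choices of $v_J$. If $s\in[\Delta'/4,2\Delta']$ is a power of $1+1/n$, Lemma~\ref{lem:mix} gives
\[
\E[Z_J(s)\mid A']\le e^{o(k)}(s/\Delta')^{k'} .
\]
By Markov's inequality and \eqref{eq:stable}, w.h.p.\ $Z_J(s)\le e^{\gamma k/2}(s/\Delta)^k$ for all these $J$ and $s$.

Let $\varrho\in[R/2,2R]$, and let $s$ be the least power of $1+1/n$ exceeding $\varrho\sqrt{2\pi/k}$. It lies in $[\Delta'/4,2\Delta']$ for every $J$. By Lemma~\ref{lem:sv}(d), each non-zero $v\in\Lambda$ has at least $t$ non-zero coordinates. If $|v|\le\varrho$, it therefore contributes at least $e^{-k/2}$ to some $Z_J(s)$. The number of such $v$ is at most
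\[
\binom mt e^{k/2}e^{\gamma k/2}(s/\Delta)^k=e^{\gamma k/2+o(k)}(\varrho/R)^k .
\]
At $\varrho=R/2$ this is less than one, which also settles all smaller $\varrho$.
\end{proof}

\section{Gaussian heuristic: covering radius and last minimum}\label{sec:cover}
Fix $\delta\in(0,1/4)$ and put $\gamma=\delta^2/300$. Subsets of $E/\Lambda$ are measured with the uniform probability measure. We first cover most of this torus, and then use a few more columns to cover the rest.

\begin{lemma}\label{lem:almost}
W.h.p.\ the set $Y=\{x\in E/\Lambda:\dist(x,0)>(1+\delta)R\}$ has measure at most $e^{-4\gamma k}$.
\end{lemma}
\begin{proof}
Let $f(x)=|\{v\in\Lambda:|x-v|\le R\}|$ and $X=\{f>0\}\subset E/\Lambda$. By Stirling's formula and \eqref{eq:onto}, $w:=\int f=e^{o(k)}$. List the non-zero vectors of $\Lambda$ of length at most $2R$ as $v_1,v_2,\dots$, in non-decreasing order of length. By Proposition~\ref{prop:count} there are $e^{O(k)}$ of them, and $(R/|v_i|)^k\le e^{\gamma k}/i$.

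Two balls of radius $R$ whose centers differ by $v$ intersect inside a ball of radius $(R^2-|v|^2/4)^{1/2}$. Using $1-z/4\le1/z$ for $z>0$, we get
\[
\int f^2\le w\Big(1+\sum_i\Big(1-\frac{|v_i|^2}{4R^2}\Big)^{k/2}\Big)\le w\Big(1+\sum_i\frac{e^{\gamma k}}i\Big)\le Cwk\,e^{\gamma k}.
\]
The Cauchy--Schwarz inequality now gives $|X|\ge e^{-2\gamma k}$.

Take an admissible $s=(2+o(1))\Delta$. By \eqref{eq:dual} and \eqref{eq:g}, $g_s\ge1/2$ everywhere. The preimages of $X$ and $Y$ in $E$ are at distance at least $\delta R$. Lemma~\ref{lem:conc} then yields
\[
|X||Y|\le4\exp\Big(-(1+o(1))\frac{\delta^2k}{16e}\Big)\le e^{-6\gamma k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cover}
W.h.p.\ $\mu\le(1+4\delta)R$.
\end{proposition}
\begin{proof}
Choose an integer $T=T(\delta)$ with $2^T\gamma\ge\log(2/\delta)$. Let $J$ be the union of disjoint sets $J_1,\dots,J_T$ of size $t$, and put $b_i=\sum_{j\in J_i}A_j$. Condition on a matrix $A'=A_{J^c}$ satisfying the preceding results.

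By \eqref{eq:onto}, for each $b\in M$ the integer solutions of $A'x=b$ form a set $(A')^+b+\psi(b)$, where $\psi(b)\subset E'$ is a coset of $\Lambda'$. This defines a homomorphism $\psi:M\to E'/\Lambda'$. Let $s$ be a power of $1+1/n$ in $[\delta\Delta'/(10T),\delta\Delta'/(5T)]$, so that $s\sqrt{k'}\le\delta R'/T$. Lemma~\ref{lem:mix} and $\det\Lambda'\le2D'$ give
\begin{equation}\label{eq:mix}
\E\big[\rho_s((A')^+b_i)\,g_s'(\psi(b_i)-x_0)\big]\le6\qquad(x_0\in E').
\end{equation}

Define subsets of $E'/\Lambda'$ by $\Sigma_0=\{0\}$, $\Sigma_i=\Sigma_{i-1}\cup(\Sigma_{i-1}+\psi(b_i))$, and
\[
V_i=\{x:\dist(x,\Sigma_i)>(1+\delta+i\delta/T)R'\}.
\]
If $x\in V_i$, then $x\in V_{i-1}$, and the ball of radius $s\sqrt{k'}$ around $x-\psi(b_i)$ also lies in $V_{i-1}$. At least half of the Gaussian measure with parameter $s$ lies within that radius. Hence
\[
|V_i|\le2\int_{V_{i-1}}\int_{V_{i-1}}g_s'(x-\tilde x-\psi(b_i))\,d\tilde x\,dx .
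\]
The vector $b_i$ is independent of $V_{i-1}$, and $g_s'$ is even. By \eqref{eq:mix} and Markov's inequality, w.h.p.
\[
\rho_s((A')^+b_i)\,|V_i|\le e^{\gamma k}|V_{i-1}|^2\qquad(1\le i\le T).
\]
By \eqref{eq:transverse}, w.h.p.\ $|(A')^+b_i|=o(s\sqrt k)$, so the first factor is at least $e^{-\gamma k}$. Thus $e^{2\gamma k}|V_i|\le(e^{2\gamma k}|V_{i-1}|)^2$. Lemma~\ref{lem:almost} gives $e^{2\gamma k}|V_0|\le e^{-\gamma k}$, and therefore
\[
|V_T|\le e^{-2^T\gamma k}\le(\delta/2)^k .
\]
By Proposition~\ref{prop:count}, a ball of radius $\delta R'$ embeds in $E'/\Lambda'$. Its measure is $\delta^ke^{o(k)}>|V_T|$, so it cannot be contained in $V_T$. Consequently every point of $E'/\Lambda'$ is within $(1+3\delta)R'$ of $\Sigma_T$.

Now let $x\in E$, and let $u\in\Z^J$ be a nearest integer vector to $x_J$. For $\omega\in\{0,1\}^T$, consider the vectors $v\in\Lambda$ with $v_J=u-\sum_i\omega_i\mathbf 1_{J_i}$. Their projections $P'v_{J^c}$ fill the coset $-\psi(A_Ju)+\sum_i\omega_i\psi(b_i)$. We can therefore choose $\omega$ and $v$ with
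\[
|P'(v-x)_{J^c}|\le(1+3\delta)R' .
\]
The other two components of $v-x$ are $(v-x)_J$, which has length at most $2\sqrt{Tt}$, and
\[
(I-P')(v-x)_{J^c}=-(A')^+A_J(v-x)_J .
\]
By \eqref{eq:transverse}, both have length $o(R)$. The claim follows from \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
A ball of radius $\mu$ has volume at least $\det\Lambda$, so $\mu\ge(1-o(1))R$. In view of \eqref{eq:onto} and Propositions~\ref{prop:count} and~\ref{prop:cover}, it remains to bound $\lambda_k$ from above.

Take $J=\{m\}$ and let $\Gamma=\psi(-A_m)\subset E'$, with $\psi$ as above. The vectors of $\Lambda$ with last coordinate $1$ are
\[
v(p)=(p-(A')^+A_m,\,1),\qquad p\in\Gamma .
\]
By \eqref{eq:transverse}, $|v(p)|=|p|+o(R)$. Apply Proposition~\ref{prop:count} to $A$ and Proposition~\ref{prop:cover} to $A'$, with smaller parameters. W.h.p.\ every $p\in\Gamma$ has $|p|\ge(1-\delta)R$, and every point of $E'$ is within $(1+\delta)R$ of $\Gamma$.

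We claim that the points $p\in\Gamma$ with $|p|\le(1+\delta+3\sqrt\delta)R$ affinely span $E'$. If not, they lie in an affine hyperplane, so there is a unit vector $\nu\in E'$ with $\langle p,\nu\rangle\le0$ for all of them. Choose $p\in\Gamma$ within $(1+\delta)R$ of $3\sqrt\delta R\nu$. It is one of these points, and so
\[
(1+\delta)^2R^2\ge|p-3\sqrt\delta R\nu|^2\ge|p|^2+9\delta R^2\ge\big((1-\delta)^2+9\delta\big)R^2,
\]
which is false. Since $\dim E'=k-1$, we obtain $k$ affinely independent points $p$. The corresponding vectors $v(p)$ are linearly independent. Hence $\lambda_k\le(1+\delta+3\sqrt\delta+o(1))R$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wide}]
Here we do not assume \eqref{eq:range} for $A$. The lower bound follows from Lemma~\ref{lem:sv}(d). For the upper bound let
\[
k_1=\Big\lceil\frac{n\log(\sigma^2n)}{\log(\log n\cdot\log\log n)}\Big\rceil,\qquad m_1=n+k_1\le m,
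\]
and let $\tilde A$ consist of the first $m_1$ columns of $A$. Then $k_1/n\to\infty$ and
\[
(\sigma^2m_1)^{n/k_1}=(1+o(1))\log n\cdot\log\log n .
\]
So Theorem~\ref{thm:GH} applies to $\tilde A$. Using Lemma~\ref{lem:sv}(c), w.h.p.\ the last minimum and the covering radius of its integer kernel are at most $R_1:=\frac12\sqrt{n\log(\sigma n)\log n}$.

Let $j>m_1$. By \eqref{eq:onto}, the equation $\tilde Ax=-A_j$ has an integer solution. Reducing modulo the kernel, we find one with $|x|\le R_1+|\tilde A^+A_j|$. By Lemma~\ref{lem:sv}(a) for $A$ and (b) for $\tilde A$, this is at most $R_1+C$. The $m-m_1$ resulting vectors $x+e_j\in\Lambda$, together with $k_1$ short independent vectors in the kernel of $\tilde A$, are linearly independent. All of them have length at most $2R_1$.
\end{proof}

\end{document}
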